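\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools}
\DeclareMathOperator{\CF}{CF}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ee}{\mathbf{e}}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}{Remark}[section]
\newtheorem{eg}{Example}

\title{Transcendental automatic continued fractions in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic $2$, the Thue--Morse sequence, the period-doubling
sequence and many other sequences built at every scale from two words define
algebraic continued fractions, the letters being independent variables. We
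prove that in odd characteristic a uniformly recurrent sequence built in this
way defines an algebraic continued fraction only if it is periodic. This covers
all primitive substitutions on two letters. The proof rests on a finite gap
theorem and on a logarithmic discrepancy bound, both valid in every positive
characteristic.
\end{abstract}
\maketitle

\section{Introduction}

Following conjectures of Hu and Han \cite{HH}, Bugeaud and Han \cite{BH} and Hu
and Lasjaunias \cite{HL} showed that the Thue--Morse and period-doubling
continued fractions are algebraic in characteristic $2$. Hu \cite{Hu1,Hu2}
extended these results to two large families $\mathcal P$ and $\mathcal G$, with
the letters treated as independent variables. It is natural to ask whether odd
primes have similar families.

If the partial quotients are polynomials in a single variable, then non-quadratic
algebraic examples with finitely many partial quotients exist in odd
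characteristic, by Mills and Robbins \cite{MR}. For independent letters, the
closest earlier work is that of Hu and Kalinin \cite{HK}. They proved that
algebraicity in characteristic $p$ forces the sequence to be $p$-automatic. They
also found two necessary conditions on the gaps between occurrences of a letter.
Both conditions hold when the gaps are bounded, so they exclude no uniformly
recurrent $p$-automatic sequence.

Recall that a sequence is \emph{uniformly recurrent} if each of its factors
occurs with bounded gaps. We say that it has \emph{rank two} if, for every $L$,
one of its suffixes is a concatenation of copies of two words of length at least
$L$. The sequences of $\mathcal G$ and the binary sequences of $\mathcal P$ have
both properties. We show that for non-periodic sequences with these properties,
algebraicity is confined to characteristic $2$.

Section \ref{sec:spec} shows that an algebraic continued fraction comes from an
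operator whose spectrum has finitely many components. Section \ref{sec:zeros}
counts the zeros of traces near each component. Section \ref{sec:rank} treats
sequences of rank two.

\subsection{Continued fractions and Jacobi operators}\label{ss:def}

Let $A$ be a finite set of independent variables over $\ff_p$ and let
$\uu=(u_n)_{n\ge0}$ take values in $A$. The inverse of
$\CF(\uu)=[u_0,u_1,\ldots]$ is a power series in the inverses of the letters.
``Algebraic'' means algebraic over $\ff_p(A)$. Identifying two letters preserves
algebraicity: first divide the equation by the highest possible power of their
difference. So we mostly work with $A=\{a,b\}$. Multiplying the letters by
$\sqrt{-1}$ shows that $\CF(\uu)$ is algebraic if and only if
$$\alpha=\cfrac{1}{u_0-\cfrac{1}{u_1-\cdots}}$$
is algebraic. Put $a=T$ and $b=T+\eta$, so that $\alpha\in\ff_p[\eta][[1/T]]$.

For a word $w=w_1\cdots w_n$ let
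$$M(w)=\begin{pmatrix}w_1&-1\\1&0\end{pmatrix}\cdots
\begin{pmatrix}w_n&-1\\1&0\end{pmatrix},\qquad \tr w=\tr M(w).$$
The upper left entry is the continuant $K(w)$. Up to sign, the other entries are
the continuants of $w$ with one or both end letters removed. Both $K(w)$ and
$\tr w$ are monic of degree $n$ in $T$. The convergents of $\alpha$ are
$p_N/q_N$, where $q_N=K(u_0\cdots u_{N-1})$ and $p_Nq_{N-1}-p_{N-1}q_N=1$.

Let $\KK$ be the field of Hahn series in $1/\eta$ with real exponents and
coefficients in $\overline{\ff}_p$, normalized by $\log|\eta|=1$. It is
algebraically closed and spherically complete. Let $(\ee_j)_{j\ge0}$ be the
standard basis of the space of null sequences in $\KK$, with the sup norm. Define
$$H\ee_j=\ee_{j-1}+(T-u_j)\ee_j+\ee_{j+1}\qquad(\ee_{-1}=0).$$
Here $T-u_j\in\{0,-\eta\}$, so $H$ does not depend on $T$. We have
$q_j(H)\ee_0=\ee_j$. The symmetric matrix $G=(T-H)^{-1}$ has entries
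\begin{equation}\label{eq:G}
G_{jk}=q_j\,(q_k\alpha-p_k)\qquad(j\le k).
\end{equation}
Hence $f(H)_{jk}=\res(fq_jq_k\alpha)$ for $f\in\KK[T]$, where $\res$ is the
coefficient of $T^{-1}$.

Given a centre $c\in\KK$, a real number $r$ and $0\ne f\in\KK[T]$, write
$$f(c+\eta^rt)=\eta^{v_r(f)}\bigl(\bar f(t)+\text{smaller terms}\bigr),
\qquad 0\ne\bar f\in\overline{\ff}_p[t].$$
Then $|f|_r=e^{v_r(f)}$ is the Gauss norm of radius $e^r$, and we call $\bar f$
the \emph{leading form} of $f$ at $r$. Both are multiplicative and extend to the
completion of $\KK(T)$, where $\bar f\in\overline{\ff}_p(t)$. For a polynomial
$f$, the function $r\mapsto v_r(f)$ is convex and non-decreasing. Its right
derivative is $\deg\bar f$, the number of zeros of $f$ in $|T-c|\le e^r$. The
number of zeros on $|T-c|=e^r$ is the number of non-zero roots of $\bar f$.

\subsection{Main results}

\begin{thm}\label{thm:main}
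Let $p$ be odd and let $\uu$ be a uniformly recurrent sequence of rank two. Then
$\CF(\uu)$ is algebraic over $\ff_p(A)$ if and only if $\uu$ is periodic.
\end{thm}

\begin{coro}\label{coro}
Let $p$ be odd. Each of the following sequences is periodic or defines a
transcendental continued fraction over $\ff_p(A)$:
\begin{enumerate}
\item[i)] a fixed point of a primitive substitution on two letters, or its image
under a non-erasing morphism;
\item[ii)] the limit of words
$W_{n+1}=W_n\varepsilon_{n,1}W_n\cdots\varepsilon_{n,k_n}W_n$, where the word
$W_0$, the integers $k_n\ge1$ and the letters $\varepsilon_{n,j}$ are arbitrary.
\end{enumerate}
\end{coro}

The proof goes through two results that need no assumption on $p$ or on the rank.

\begin{thm}\label{thm:gap}
Let $\uu$ be any sequence over $\{a,b\}$ such that $\CF(\uu)$ is algebraic over
$\ff_p(a,b)$. There are finitely many disjoint closed discs $D_i\subset\KK$,
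possibly of radius $0$, such that
$$\lim_n\|f(H)^n\|^{1/n}=\max_i\,\sup_{D_i}|f|\qquad\text{for all }f\in\KK[T].$$
\end{thm}

\begin{thm}\label{thm:disc}
If $\uu$ is uniformly recurrent and $\CF(\uu)$ is algebraic over $\ff_p(A)$, then
each letter $a$ occurs $f_aN+O(\log N)$ times in $u_0\cdots u_{N-1}$, for some
$f_a\in\mathbb Q$.
\end{thm}

\begin{rk}
The period-doubling sequence shows that the error term in Theorem \ref{thm:disc}
is optimal. The theorem implies that the Rudin--Shapiro continued fraction is
transcendental over $\ff_p(a,b)$ for every $p$.
\end{rk}

\begin{rk}
We expect Theorem \ref{thm:main} to hold for all sequences, with ``ultimately
periodic'' in place of ``periodic''. We do not prove this. Nor do we classify the
algebraic cases in characteristic $2$.
\end{rk}

\begin{rk}
Our strategy is modelled on theorems of Kotani \cite{Ko} and Remling \cite{Re}: a
real Jacobi matrix with finitely many distinct entries and some absolutely
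continuous spectrum is ultimately periodic. Their proofs use positivity, which is
not available here.
\end{rk}

\section{The spectrum}\label{sec:spec}

This section contains the proof of Theorem \ref{thm:gap}. Let $\mathcal A$ be the
norm closure of $\KK[H]$. The next lemma uses the finite-dimensional space from
the proof of Christol's theorem \cite{CKMR}.

\begin{lem}\label{lem:idem}
If $\alpha$ is algebraic, then families of non-zero pairwise orthogonal
idempotents of $\mathcal A$ have bounded size.
\end{lem}

\begin{proof}
Define $\Lambda(\sum c_nT^{n-1})=\sum c_{pn}^{1/p}T^{n-1}$ on $\KK((1/T))$. Then
$\Lambda(f^pg)=f\Lambda g$ and $\res g=(\res\Lambda g)^p$. By Ore's lemma there
is a relation $c_0\alpha=\sum_{i=1}^dc_i\alpha^{p^i}$ with $c_i\in\KK[T]$ and
$c_0\ne0$. So $\beta=\alpha/c_0$ satisfies $\beta=\sum_{i=1}^db_i\beta^{p^i}$,
with polynomials $b_i$ of degree at most some $B$. For polynomials $g_i$, with
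$g_d=0$,
$$\Lambda\sum_{i<d}g_i\beta^{p^i}
=\sum_{i=1}^d\Lambda(g_i+g_0b_i)\,\beta^{p^{i-1}}.$$
Let $\mathcal V$ be the space of sums $\sum_{i<d}g_i\beta^{p^i}$ with
$\deg g_i\le B$. It follows that for every polynomial $g$ we have
$\Lambda^n(g\alpha)\in\mathcal V$ for all large $n$.

Suppose that $E_1,\ldots,E_m$ are non-zero orthogonal idempotents and that
$m>\dim\mathcal V$. Choose polynomials $f_i$ with $\|f_i(H)-E_i\|<1$. Some
combination $f=\sum\gamma_if_i$ satisfies $\res(f\mathcal V)=0$, with say
$\max|\gamma_i|=|\gamma_1|=1$. For every polynomial $g$ and all large $n$,
$$\res(f^{p^n}g\alpha)=\bigl(\res(f\Lambda^n(g\alpha))\bigr)^{p^n}=0.$$
So each entry of $f(H)^{p^n}$ is eventually $0$. On the other hand,
$$f(H)^{p^n}-\sum\gamma_i^{p^n}E_i
=\Bigl(\sum\gamma_i(f_i(H)-E_i)\Bigr)^{p^n}\longrightarrow0.$$
Take $v\ne0$ in the range of $E_1$. The operators $f(H)^{p^n}$ are uniformly
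bounded, so each coordinate of $f(H)^{p^n}v$ tends to $0$. But this vector is
$\gamma_1^{p^n}v+o(1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Let $\mathcal M$ be the compact space of bounded multiplicative seminorms on
$\mathcal A$. The spectral radius of an element is its maximum on $\mathcal M$,
and clopen subsets of $\mathcal M$ correspond to idempotents
\cite[Theorems 1.3.1 and 7.4.1]{Be}. By Lemma \ref{lem:idem}, $\mathcal M$ has
finitely many connected components.

The space $\mathcal M$ lies in the Berkovich line over $\KK$, whose points are
the sup norms of closed discs. If $\mathcal M$ contains a disc, it contains all
its subdiscs. A connected set containing two discs contains the smallest disc
containing both. By compactness, each component is therefore the set of subdiscs
of one disc $D_i$.
\end{proof}

Let $D_i$ have centre $c_i$ and radius $e^{r_i}$, where $r_i\ge-\infty$, and let
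$E_i$ be its idempotent. The spectral radius of $E_if(H)$ is $\sup_{D_i}|f|$. So
\begin{equation}\label{eq:res}
G=\sum_i\sum_{n\ge0}\frac{E_i(H-c_i)^n}{(T-c_i)^{n+1}}
\end{equation}
converges outside the discs. Since $\|H(H+\eta)\|\le|\eta|$, each $D_i$ lies in
$|T|\le1$ or in $|T+\eta|\le1$.

\section{The zeros of traces}\label{sec:zeros}

Until the end of the paper, $\uu$ is a uniformly recurrent non-periodic sequence
over $\{a,b\}$ and $\alpha$ is algebraic, unless stated otherwise. The letter $C$
denotes constants that may change from line to line.

By \cite[Theorem 1.1]{HK}, $\uu$ is $p$-automatic. By a theorem of Cobham
\cite[Theorem 10.9.5]{AS}, it is a coding of a fixed point of a primitive
substitution $\varphi$ of constant length $p$. Hence every factor of length $m$
occurs in every factor of length $Cm$. By the Perron--Frobenius theorem, a given
factor occurs $fN+O(N^{1-\beta})$ times in any factor of length $N$, for some
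rational $f>0$ and some $\beta>0$.

\begin{lem}\label{lem:ret}
If a factor of length $m$ has two occurrences at distance $d$, then $d$ is
divisible by a power of $p$ that is at least $m/C$. In particular, the exponents
of the powers occurring in $\uu$ are bounded.
\end{lem}

\begin{proof}
Choose $n_0$ such that the image of each letter under $\varphi^{n_0}$ contains
every factor of length $2$ of the fixed point. Suppose $m\ge2p^{n+n_0}$. A word
of length $p^n$ that occurs at a position $\equiv j\pmod{p^n}$ does so inside the
first occurrence. So it also occurs at a position $\equiv j+d$. Thus every factor
of length $p^n$ occurs in at least $p^n/\gcd(d,p^n)$ residue classes. There are
at most $Cp^n$ pairs formed by such a factor and such a class. There are more
than $p^n$ factors, by the Morse--Hedlund theorem. Hence $\gcd(d,p^n)\ge p^n/C$.
\end{proof}

Choose $\rho_i\in(r_i,1)$ such that the discs
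$D_i'=\{|T-c_i|\le e^{\rho_i}\}$ are disjoint. Whenever an index $i$ is fixed,
$v_r$ and leading forms refer to the centre $c_i$. Call a word $w$
\emph{$m$-legal} if every factor of length $m$ of $www\cdots$ occurs in $\uu$.

\begin{lem}\label{lem:local}
There is an $\ell$ with the following properties.
\begin{enumerate}
\item[i)] For $j\ge\ell$, the value of $v_{\rho_i}$ on $q_{j+1}/q_j$ and the
degree of its leading form at $\rho_i$ are functions of the window
$u_{j-\ell}\cdots u_{j+\ell}$.
\item[ii)] If $w$ is $(2\ell+1)$-legal, the same two quantities for $\tr w$ are
the sums of these functions over the $|w|$ cyclic windows of $w$. Moreover
$|\tr w|>1$ at every $T$ such that $|T-c_i|\ge e^{\rho_i}$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
The last inequality is clear for $|T|>|\eta|$. Let $\Omega$ be the connected
affinoid defined by $|T|\le|\eta|^2$ and $|T-c_i|\ge e^{\rho_i}$ for all $i$. By
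\eqref{eq:res}, for every $\varepsilon>0$ there is a polynomial $P(H)$, with
coefficients analytic on $\Omega$, such that $\|G-P(H)\|\le\varepsilon$ on
$\Omega$. The entries of $P(H)$ depend only on nearby letters.

So the functions $G_{jj}$ and $G_{j,j+1}$ form a relatively compact set. They
have modulus $|T|^{-1}$ and $|T|^{-2}$ for $|T|=|\eta|^2$, so no limit point is
zero. By the identity principle, their Gauss norms at $\rho_i$ are bounded below.
Since $q_{j+1}/q_j=G_{j+1,j+1}/G_{j,j+1}$, taking $\varepsilon$ small proves i).

Let $H_w$ be the operator on $\mathbb Z$ defined by $\cdots www\cdots$. For large
$\ell$ we have $\|(T-H_w)P(H_w)-1\|\le C\varepsilon$ on $\Omega$. So $T-H_w$ has
an inverse $G'$ within $C\varepsilon$ of $P(H_w)$. The columns of $G'$ give
solutions of the periodic recurrence that tend to $0$ at one end. Hence $M(w)$
has an eigenvalue $\lambda$ with $|\lambda|>1$, and $\lambda$ is the product of
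$G'_{j+1,j+1}/G'_{j,j+1}$ over a period. As $\tr w=\lambda+1/\lambda$, this
proves ii).
\end{proof}

Applying the lemma with smaller radii gives the fact on which everything rests:
\begin{equation}\tag{$\star$}\label{eq:star}
\begin{gathered}
\text{if $r_i<r\le\rho_i$ and $w$ is $m$-legal with $m$ large in terms of $r$,}\\
\text{then $v_r(\tr w)>0$ and the leading form of $\tr w$ at $r$ is a monomial.}
\end{gathered}
\end{equation}

Let $n_i(w)$ and $n_i(N)$ be the numbers of zeros of $\tr w$ and of $q_N$ in
$D_i'$. By Lemma \ref{lem:local},
$$n_i(N)=\omega_iN+O(N^{1-\beta})$$
for some rational $\omega_i\ge0$ and some $\beta>0$. The same estimate holds for
$(2\ell+1)$-legal factors of length $N$, and $\sum\omega_i=1$.

Cut $\uu$ at the occurrences of one fixed window. This gives finitely many
\emph{return words}, each $(2\ell+1)$-legal and of positive frequency. Enlarge
$\ell$ so that every $(2\ell+1)$-legal word is cyclically a concatenation of
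them, and call such words simply \emph{legal}. If $\omega_i=0$, then $n_i$
vanishes on the return words, hence on all legal words. From now on we discard
these indices, so that all $\omega_i>0$.

Put $\Gamma_{ij}=\log|c_i-c_j|$ for $i\ne j$. These numbers are rational, since
each $D_i'$ contains an element algebraic over $\ff_p(\eta)$. By \eqref{eq:star},
$\omega_ir+\sum_{j\ne i}\Gamma_{ij}\omega_j\ge0$ for all $r>r_i$. So $r_i$ is
finite, and with $\Gamma_{ii}=r_i$ we have $(\Gamma\omega)_i\ge0$. Define
\begin{align*}
h_i(w)&=v_{\rho_i}(\tr w)-(\rho_i-r_i)\,n_i(w),\\
h_i(N)&=v_{\rho_i}(q_N)-(\rho_i-r_i)\,n_i(N).
\end{align*}
Factoring $\tr w$, and then cutting prefixes into return words, gives the vector
identities
\begin{equation}\label{eq:h}
h(w)=\Gamma n(w)\quad(w\text{ legal}),\qquad h(N)=\Gamma n(N)+O(1).
\end{equation}

\begin{lem}\label{lem:max}
Let $\Gamma^*$ be obtained from $\Gamma$ by replacing each diagonal entry by some
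$r_i^*\in[r_i,\rho_i]$. If $d\ne0$ and $\sum d_i=0$, then $\Gamma^*d$ has a
positive and a negative coordinate.
\end{lem}

\begin{proof}
The closed discs that contain one of the discs $|T-c_i|\le e^{r_i^*}$ form a
tree, with edges parametrized by the logarithm of the radius. The function
$D\mapsto\sum_jd_j\log\sup_D|T-c_j|$ is harmonic away from the leaves and
vanishes on large discs. At the $i$-th leaf it has value $(\Gamma^*d)_i$ and
slope $d_i$. If these values were all $\le0$, or all $\ge0$, the maximum
principle would make the function identically zero.
\end{proof}

The next lemma is an ultrametric version of the vanishing of the Lyapunov
exponent on the spectrum, as in Lenz \cite{Le2}.

\begin{lem}\label{lem:lyap}
$\Gamma\omega=0$. Consequently $\Gamma$ has rational entries.
\end{lem}

\begin{proof}
Suppose $(\Gamma\omega)_i>0$, and use the Gauss norm $|\cdot|$ of $D_i$. By
convexity, $\log|q_N|\ge h_i(N)$, which grows linearly. For a linearly recurrent
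sequence and a subadditive function $F$ on its factors, $F(w)/|w|$ has a limit as
$|w|\to\infty$ \cite{Le1}. So $\log\|M(w)\|/|w|$ tends to some $L>0$.

For $j'<j<j''$ we have, with $q_{-1}=0$,
$$K(u_{j'+1}\cdots u_{j''-1})\,q_j
=K(u_{j+1}\cdots u_{j''-1})\,q_{j'}+K(u_{j'+1}\cdots u_{j-1})\,q_{j''}.$$
Fix a large $m$. For $j\ge m$, choose $j',j''$ so that the continuant on the left
is, up to sign, a largest entry of $M(u_{j-m}\cdots u_{j+m})$. Its norm exceeds
$e^{1.9Lm}$, while the two continuants on the right have norm below $e^{1.1Lm}$.
For $j<m$, use the trivial relation $q_N\cdot q_j=q_j\cdot q_N$ with $|q_N|$
large.

Only finitely many coefficients appear. Passing to a common multiple, we obtain a
polynomial $f$ and a finite set $\mathcal F$ of polynomials of smaller norm, such
that each $fq_j$ is a sum of terms $gq_k$ with $g\in\mathcal F$. Then
$f(H)^n\ee_j$ is a sum of terms $(g_1\cdots g_n)(H)\ee_k$. Applying $E_i$ and
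taking $n$-th roots of norms gives $|f|\le\max_{g\in\mathcal F}|g|$, a
contradiction.
\end{proof}

We now use algebraicity once more, through Hankel determinants. Such determinants
are also the main tool for the gap criteria of \cite{HK}.

\begin{prop}\label{prop:bdd}
We have $h(N)=O(\log N)$. Moreover $h(W)=O(1)$ for all long words $W$ such that
$WW$ occurs in $\uu$.
\end{prop}

\begin{proof}
Fix $i$. Write $h_j=h_i(j)$, $n_j=n_i(j)$, $\varrho=\rho_i-r_i$, and use the
coordinate $s=\eta^{-r_i}(T-c_i)$. Put
$$I_i(N)=\sum_{j<N}(h_j+h_{j+1})(n_{j+1}-n_j).$$
Let $f_j(s)$ be the monic polynomial formed with the zeros of $q_j$ in $D_i'$.
Then $|q_j/f_j|=e^{h_j}$ on $D_i'$. Put
$R_j=\log|\operatorname{Res}(f_j,f_{j-1})|$. Since
$q_{j+1}\equiv-q_{j-1}\pmod{q_j}$,
$$R_{j+1}+n_jh_{j+1}=R_j+n_jh_{j-1},\qquad R_1=0.$$
Let $m_k$ be the coefficient of $s^{-k-1}$ in the Laurent expansion of $p_N/q_N$
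just outside $D_i'$. Up to sign, $\mathcal H=\det(m_{k+l})_{0\le k,l<n_N}$ is the
product of the values of $p_Nf_N/q_N$ at the zeros of $f_N$. At these zeros
$p_N=1/q_{N-1}$. Summing by parts, we get
$$\log|\mathcal H|=-n_N(h_N+h_{N-1})-R_N=-I_i(N).$$

By the identity principle, $\alpha=G_{00}$ satisfies its algebraic equation on
the annulus $1<|s|\le e^\varrho$. The Gauss norm of the leading coefficient of
this equation is bounded below there. So the Gauss norms of $\alpha$ are bounded,
and so are its Laurent coefficients in $s$. By \eqref{eq:G},
$\alpha-p_N/q_N=G_{NN}/q_N^2$. Therefore $|m_{k+l}|\le Cw_kw_l$, where
$$\log w_k=\max\bigl(0,\,-h_N-(n_N-k-\tfrac12)\varrho\bigr).$$
This gives
\begin{equation}\label{eq:low}
I_i(N)\ge-C(N+h_N^2).
\end{equation}
By \eqref{eq:h} and the symmetry of $\Gamma$, we have
$\sum_iI_i(N)=n(N)^{\top}\Gamma n(N)+O(N)$. By Lemma \ref{lem:lyap}, we may
replace $n(N)$ here and in \eqref{eq:h} by $n(N)-N\omega=O(N^{1-\beta})$.
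Together with \eqref{eq:low} for all indices, this yields
$$|I_i(N)|\le CN\bigl(1+N^{-\beta}B(N)\bigr),\qquad
B(N)=\max_{j\le N}\|h(j)\|.$$

Suppose that a long factor of length $m$ ends at two positions $j,j'\le N$. The
increments of $h$ and $n$ agree along the two occurrences, except within $\ell$
of their ends. On these interior parts, the increments of $I_i$ differ by
$2(h_{j'}-h_j+O(1))$ times the common increment of $n_i$. The latter is at least
$\omega_im/2$. Hence
\begin{equation}\label{eq:two}
\|h(j')-h(j)\|\le C\,\frac Nm\,\bigl(1+N^{-\beta}B(N)\bigr).
\end{equation}
For $N/2<j'\le N$ we can take $m\ge N/C$ and $j\le N/2$. So
$B(N)\le B(N/2)+C+CN^{-\beta}B(N)$, whence $B(N)=O(\log N)$. Finally $WW$ occurs
among the first $C|W|$ letters, and \eqref{eq:two} with $m=|W|$ bounds $h(W)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disc}]
Identify all letters other than $a$. If the result is periodic, the claim is
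clear. Otherwise, $\Gamma$ is injective on vectors of sum zero by Lemma
\ref{lem:max}, and $\sum_in_i(N)=N+O(1)$. So \eqref{eq:h}, Lemma \ref{lem:lyap}
and Proposition \ref{prop:bdd} give $n(N)=N\omega+O(\log N)$.

With centre $0$ and $r=1$, the leading form of $\tr w$ is
$t^{|w|_a}(t+1)^{|w|_b}$. So for legal $w$, the number $|w|_a$ of letters $a$ is
the sum of the $n_i(w)$ over the discs $D_i$ contained in $|T|\le1$. Cutting the
prefix into return words finishes the proof.
\end{proof}

\section{Sequences of rank two}\label{sec:rank}

Define $S_0=0$, $S_1=1$ and $S_{n+1}(x)=xS_n(x)-S_{n-1}(x)$. A matrix $U$ of
determinant $1$ and trace $x$ satisfies $U^n=S_n(x)U-S_{n-1}(x)$.

\subsection{Examples}
Two examples, not needed later, indicate how the characteristic enters.

\begin{eg}
In the period-doubling sequence, the runs of $a$ have lengths $1$ and $3$. Their
continuants are $S_2(a)=a$ and $S_4(a)=a^3-2a$. Both are monomials when $p=2$.
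When $p$ is odd, $S_4$ has non-zero roots. Similar roots appear at every scale,
and \eqref{eq:star} forbids this.
\end{eg}

\begin{eg}
The fixed point of $a\mapsto aab$, $b\mapsto bba$ is $3$-automatic, and it passes
all the tests of \cite{HK} for $p=3$. At every scale it is a concatenation of two
words, each with runs of lengths $1$, $2$ and $3$. On one of the discs, the runs
of length $3$ contribute the factor $S_3(x)=(x-1)(x+1)$ to a leading form, again
contradicting \eqref{eq:star}.
\end{eg}

\subsection{Traces of words in two matrices}
From now on $p$ is odd.

\begin{lem}\label{lem:cheb}
If $n\ge3$ and $f\in\overline{\ff}_p[t]$ is not constant, then $S_n(f)$ is not a
monomial.
\end{lem}

\begin{proof}
It suffices to show that $S_n$ has two distinct roots. It is even or odd, so
otherwise $S_n(x)=x^{n-1}$. Putting $x=\lambda+1/\lambda$ gives
$\lambda^{2n}-1=(\lambda^2-1)(\lambda^2+1)^{n-1}$. But all roots of the left side
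have the same multiplicity.
\end{proof}

Let $U,V$ be $2\times2$ matrices of determinant $1$. Put $x=\tr U$, $y=\tr V$,
$z=\tr UV$, and
$$\kappa=\tr(UVU^{-1}V^{-1})-2=x^2+y^2+z^2-xyz-4.$$
This irreducible polynomial vanishes exactly when $U$ and $V$ have a common
eigenvector. Consider a cyclic word
$$w=U^{k_1}V^{l_1}\cdots U^{k_c}V^{l_c}\qquad(k_j,l_j\ge1),$$
and put $N_U=\sum k_j$ and $N_V=\sum l_j$.

\begin{lem}\label{lem:tr}
The trace of $w$ is a polynomial in $x,y,z$ with integer coefficients.
\begin{enumerate}
\item[i)] Its degree in $z$ is $c$, with leading coefficient
$\prod S_{k_j}(x)S_{l_j}(y)$.
\item[ii)] Its total degree in $(y,z)$ is $N_V$, with top part
$$y^{N_V-c}\prod\bigl(S_{k_j}(x)z-S_{k_j-1}(x)y\bigr).$$
\item[iii)] Let $x=\lambda+1/\lambda$ and $y=\mu+1/\mu$, with
$\lambda^2,\mu^2\ne1$. Let $\theta$ be the trace of the product of the spectral
projectors for $\lambda$ and $\mu$. Then $\kappa=\theta(\theta-1)(x^2-4)(y^2-4)$
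and
\begin{equation}\label{eq:exp}
\tr w=\lambda^{N_U}\mu^{N_V}\theta^c\sum_F\pm
\Bigl(\frac{1-\theta}{\theta}\Bigr)^{a(F)}
\prod_{U^k\in F}\lambda^{-2k}\prod_{V^l\in F}\mu^{-2l}.
\end{equation}
Here $F$ ranges over the subsets of the cycle of $2c$ runs, and $a(F)$ is the
number of maximal arcs of $F$, taken to be $0$ if $F$ is the whole cycle. The
sign is $+$ if no two runs of $F$ are adjacent.
\end{enumerate}
\end{lem}

\begin{proof}
For i), expand every power with $U^n=S_nU-S_{n-1}$. Apart from $(UV)^c$, all the
resulting words have fewer runs, and we use induction.

For ii), write $w$ as a product of $N_V$ factors $U^kV$ with $k\ge0$, noting that
$S_0z-S_{-1}y=y$. By linearity we may assume that all $k\le1$. Then either $w$ is
a power of $UV$, or we apply $V^2=yV-1$ and induction.

For iii), take $U$ diagonal and $V=g\operatorname{diag}(\mu,1/\mu)g^{-1}$, with
$g_{11}=g_{22}=\sqrt\theta$ and $g_{12}g_{21}=\theta-1$. Expand the trace, and
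let $F$ be the set of runs in which the second eigenvalue is chosen. The case
$\theta=0$ follows by continuity.
\end{proof}

\subsection{Pairs of words}
A \emph{pair} consists of two words $U,V$, together with a uniformly recurrent
sequence $\mathbf s$ in the symbols $U,V$ whose concatenation has the same
factors as $\uu$. The sequence $\mathbf s$ is not periodic. Its runs have length
at most $C$, by Lemma \ref{lem:ret}. The pair is \emph{full} if both $UU$ and
$VV$ occur in $\mathbf s$. A statement about \emph{long} pairs is one that holds
when $\min(|U|,|V|)$ is large enough. We apply the notation $x,y,z,\kappa$ to the
matrices $M(U)$ and $M(V)$.

\begin{lem}\label{lem:pairs}
\begin{enumerate}
\item[i)] In a full pair, $1/C\le|U|/|V|\le C$.
\item[ii)] If all runs of one symbol have the same length, then there is a full
pair whose words have a common prefix of length at least $\min(|U|,|V|)$.
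\item[iii)] The polynomial $\kappa\in\ff_p[\eta,T]$ is non-zero and divisible by
$\eta$. It divides the polynomial $\kappa$ of every sufficiently long full pair.
\end{enumerate}
\end{lem}

\begin{proof}
i) The word $V$ returns at distances $|V|$ and $|V|+k|U|$, where $1\le k\le C$.
Lemma \ref{lem:ret} gives $k|U|\ge|V|/C$. The other inequality is symmetric.

ii) If all runs of $V$ have length $l$, replace $V$ by $V^l$, so that $VV$ no
longer occurs. Then repeat the following move: if the square of a symbol does not
occur, call that symbol $V$, and pass to $(U,UV)$. After the first move both
words begin with the original $U$, and this persists.

Suppose that the process never ends. A move shortens the runs of $U$ by one, so
the symbols exchange roles infinitely often, and $|U|\to\infty$. Before each move
both $UU$ and $UVU$ occur, so $|U|\le C\gcd(|U|,|V|)$ by Lemma \ref{lem:ret}. But
the moves preserve this gcd.

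iii) In $\KK((1/T))$, the matrix $M(w)$ has one fixed point of degree $1$ and one
of degree $-1$. They are the periodic continued fractions built on $w$ and on its
reversal. So $\kappa=0$ would make the words $U$ and $V$ commute, and $\uu$ would
be periodic. For $\eta=0$ the matrices commute, so $\eta\mid\kappa$.

A non-periodic bi-infinite word has at most one factorization into copies of two
given words \cite[Theorem 3.1]{BSTY}. Every bi-infinite word with the same
factors as $\uu$ therefore has exactly one factorization into $U$ and $V$. By
compactness, whether a position is a cut depends only on a window of bounded
size.

Let $(U',V')$ be a much longer full pair. Write $U'=U_1U_2$ and $V'=V_1V_2$ at
cuts near the middle. Then $U_2U_1$, $U_2V_1$ and $V_2U_1$ are words in $U,V$. So
$$U_1^{-1}U'U_1=U_2U_1,\qquad U_1^{-1}V'U_1=(U_2U_1)^{-1}(U_2V_1)(V_2U_1)$$
lie in the group generated by $U$ and $V$. As for trace maps \cite{Pe}, the new
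$\kappa$ is then a polynomial in $x,y,z$ that vanishes on the surface $\kappa=0$.
Hence it is a multiple of $\kappa$.
\end{proof}

Fix a long full pair. Every word in $U,V$ is legal. By Lemma \ref{lem:local}, the
vector
$$d=n(UV)-n(U)-n(V)$$
depends only on prefixes and suffixes of $U$ and $V$ of length $2\ell$. So it
lies in a fixed finite set, and it is zero if the two prefixes agree. Moreover
$\sum d_i=0$, and $n(w)=N_Un(U)+N_Vn(V)+cd$. For each $i$ define the affine
functions
\begin{gather*}
X(r)=h_i(U)+n_i(U)(r-r_i),\qquad Y(r)=h_i(V)+n_i(V)(r-r_i),\\
\Delta(r)=(\Gamma d)_i+d_i(r-r_i).
\end{gather*}

Let $k_0$ be the least length of a run of $U$ if $U$ has at least two run
lengths, and let $k_0=1$ otherwise. Define $l_0$ in the same way for $V$, and put
$z'=\tr(U^{k_0}V^{l_0})$. Let $r_i^*$ be the largest zero of the four increasing
functions
\begin{equation}\label{eq:four}
X,\qquad Y,\qquad 2k_0X+\Delta,\qquad 2l_0Y+\Delta.
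\end{equation}
Their slopes are of order $|U|$, and their values at $r_i$ are bounded by
Proposition \ref{prop:bdd}. So $r_i^*=r_i+O(1/|U|)$. The values
$X_i^*,Y_i^*,\Delta_i^*$ of $X,Y,\Delta$ at $r_i^*$ are bounded independently of
the pair.

A \emph{test word} is the part of $\mathbf s$ between the starting points of two
distant occurrences of a very long factor, read cyclically. It is $m$-legal for
$m$ as large as we wish, and it contains any prescribed factor of $\mathbf s$.
The numbers $N_U-k_0c$, $N_V-l_0c$ and $c$ are positive proportions of its
length.

\begin{lem}\label{lem:crit}
We have $r_i^*\ge r_i$, with equality only if $X_i^*=Y_i^*=\Delta_i^*=0$. For
$r_i^*\le r\le\rho_i$,
\begin{equation}\label{eq:lin}
v_r(x)=X(r),\quad v_r(y)=Y(r),\quad v_r(z')=(k_0X+l_0Y+\Delta)(r).
\end{equation}
If $\Delta_i^*\ge0$, then also $v_r(z)=(X+Y+\Delta)(r)$ on this interval.
Finally,
\begin{equation}\label{eq:kap}
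v_{r_i}(\kappa)\le2X_i^*+2Y_i^*+2\max(\Delta_i^*,0).
\end{equation}
\end{lem}

\begin{proof}
For a test word $w$, the number $h_i(w)$ is the value at $r_i$ of
$$(N_U-k_0c)X+(N_V-l_0c)Y+c\,(k_0X+l_0Y+\Delta).$$
It is $o(|w|)$ by Lemma \ref{lem:lyap}. If $r_i^*\le r_i$, the three functions in
this sum are non-negative at $r_i$, so they vanish there. This proves the first
claim.

Suppose that \eqref{eq:lin} holds at some $r>r_i^*$, as it does at $\rho_i$. Take
$|\lambda|_r,|\mu|_r>1$ in the completion of $\KK(T)$, and put
$\lambda'=\lambda^{k_0}$ and $\mu'=\mu^{l_0}$. Then
\begin{equation}\label{eq:z}
z'=\theta(\lambda'-1/\lambda')(\mu'-1/\mu')+\lambda'/\mu'+\mu'/\lambda'.
\end{equation}
The functions \eqref{eq:four} are positive at $r$. So $z'$ and
$\theta\lambda'\mu'$ have the same norm and leading form,
$v_r(\theta)=\Delta(r)$, and the term $F=\emptyset$ dominates \eqref{eq:exp}. The
leading form of $\tr w$ is therefore
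$$\bar x^{N_U-k_0c}\,\bar y^{N_V-l_0c}\,\bar z'^{\,c}.$$
By \eqref{eq:star}, $\bar x$, $\bar y$ and $\bar z'$ are monomials. So the slopes
do not change at $r$, and \eqref{eq:lin} persists down to $r_i^*$.

If $\Delta_i^*\ge0$, then $2X+\Delta$ and $2Y+\Delta$ are positive for $r>r_i^*$.
So \eqref{eq:z} with exponents $1$ gives the claim on $z$. Inequality
\eqref{eq:kap} follows from Lemma \ref{lem:tr} iii) as $r$ decreases to $r_i^*$,
because $v_r(\kappa)$ is non-decreasing.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We examine the leading forms at $r_i^*$ according to the sign of $\Delta_i^*$.
For $0\ne f\in\KK[T]$, define
$$J(f)=\sum_i\omega_i\log\sup_{D_i}|f|,$$
so that $J(fg)=J(f)+J(g)$. Given $\gamma\in\KK$, choose $i$ for which
$\sup_{D_i}|T-\gamma|$ is least. The ultrametric inequality gives
$J(T-\gamma)\ge(\Gamma\omega)_i=0$. If $\log|\gamma-c_i|=r\in(r_i,\rho_i]$, then
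$J(T-\gamma)=\omega_i(r-r_i)$. By Lemma \ref{lem:pairs} iii) and \eqref{eq:kap},
every long full pair satisfies
\begin{equation}\label{eq:J}
1+\sum_{\kappa(\gamma)=0}J(T-\gamma)\le J(\kappa)\le C.
\end{equation}

\begin{prop}\label{prop:zero}
For a long full pair, $\Delta_i^*=0$ implies $X_i^*=Y_i^*=0$.
\end{prop}

\begin{proof}
One of $X_i^*$ and $Y_i^*$ is zero. Suppose that $X_i^*=0<Y_i^*$, so that
$r_i^*>r_i$. The function $\Delta$ lies in a fixed finite set, and $r_i^*-r_i$ is
small, so $\Delta$ is identically zero. At $r_i^*$ we thus have $|x|=1<|y|=|z|$.
Both $\bar x$ and $\zeta=\bar z/\bar y$ have degree $s=n_i(U)$.

By Lemma \ref{lem:tr} ii) and \eqref{eq:star}, $\bar y$ is a monomial. So $\zeta$
is a Laurent polynomial. For a run $U^k$ with $k\ge2$, the same two statements
show that
$$P=S_k(\bar x)\zeta-S_{k-1}(\bar x)$$
is a monomial of degree $ks$. Let $\chi\in\overline{\ff}_p((1/t))$ be the
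solution of degree $s$ of $\chi+1/\chi=\bar x$. Put
$$Q=\zeta^2-\bar x\zeta+1=(\zeta-\chi)(\zeta-1/\chi).$$
Then $S_k(\bar x)^2Q=(P-\chi^k)(P-\chi^{-k})$ is a polynomial with constant term
$1$. Let $j$ be the order of $S_k(\bar x)$ at $0$. It follows that $Q$ has
$\deg Q+2j$ non-zero roots. Also $t^j\zeta$ is a polynomial, by the definition of
$P$.

We claim that $\deg Q+2j\ge s$. Otherwise $\deg(\zeta-\chi)<-2j$. By Legendre's
criterion, $\zeta$ is then a convergent of $\chi=\bar x-1/(\bar x-\cdots)$. That
is, $\zeta=S_{m+1}(\bar x)/S_m(\bar x)$ for some $m\ge1$, and the denominator is
a monomial. Hence $S_{k+m}(\bar x)=P\,S_m(\bar x)$ is a monomial, contrary to
Lemma \ref{lem:cheb}.

Since $\bar\kappa=\bar y^2Q$, the polynomial $\kappa$ has at least $s$ zeros on
the circle $|T-c_i|=e^{r_i^*}$. They contribute at least
$$\omega_is(r_i^*-r_i)=-\omega_ih_i(U)$$
to the sum in \eqref{eq:J}. This number is positive, and $h(U)=\Gamma n(U)$ has
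bounded denominators. So the contribution is at least $1/C$.

Suppose that this happens for arbitrarily long full pairs. We can then choose a
sequence of them, with the same $i$, along which $r_i^*$ strictly decreases and
each $\kappa$ divides the next. The contributions of the different circles add
up, which contradicts \eqref{eq:J}.
\end{proof}

\begin{lem}\label{lem:pos}
Suppose that $\Delta_i^*>0$ for a long full pair. Then $X_i^*=0$ or $Y_i^*=0$. If
$X_i^*=0$, all runs of $U$ have length at most $2$. The same holds for $Y_i^*$
and $V$.
\end{lem}

\begin{proof}
The first claim follows from the definition of $r_i^*$. If $X_i^*=0$, then
$|x|=1\le|y|<|z|$ at $r_i^*>r_i$. By the degree bounds of Lemma \ref{lem:tr}, the
term in $z^c$ dominates $\tr w$. So for every run $U^k$, the polynomial
$S_k(\bar x)$ divides the leading form of the trace of a test word. Now use
\eqref{eq:star} and Lemma \ref{lem:cheb}.
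\end{proof}

Call $U^{k_0}$ and $V^{l_0}$ the \emph{short} runs, and call the other runs
\emph{big}.

\begin{lem}\label{lem:neg}
Consider a long pair in which each symbol has at least two run lengths. Suppose
that $\Delta_i^*<0$. Then consecutive big runs are separated by an even number of
short runs. Moreover $k_0X_i^*=l_0Y_i^*$, and $\bar x^{2k_0}=-\bar y^{2l_0}$ at
$r_i^*$.
\end{lem}

\begin{proof}
We work at $r_i^*>r_i$, where $|x|,|y|>1$. Put
$\nu=\bar x^{k_0}/\bar y^{l_0}$ and $\tau=\bar z'$. As $d_i$ is bounded,
\begin{equation}\label{eq:deg}
\deg\tau>\max(k_0\deg\bar x,\ l_0\deg\bar y).
\end{equation}
So there is no cancellation when \eqref{eq:z} is solved for $\theta$, and
$\log|\theta|=\Delta_i^*<0$. The weights $1/(\theta\lambda'^2)$ and
$1/(\theta\mu'^2)$ of the short runs have norm at most $1$, with equality for at
least one of them. The dominant terms of \eqref{eq:exp} are those in which $F$
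consists of pairwise non-adjacent short runs whose weights have norm $1$. By
\eqref{eq:deg}, these weights have leading forms of negative degree. So the
dominant terms do not sum to zero.

\emph{Both weights have norm $1$.} Suppose that only the weight of $U^{k_0}$
does. Then $\theta\lambda'\mu'$ has leading form $\tau-1/\nu$. The leading form
of $\tr w$ is
$$\bar y^{N_V-l_0c}\prod_jF_{k_j},\qquad F_{k_0}=\tau,\quad
F_k=\bar x^{k-k_0}(\tau-1/\nu)\quad(k>k_0).$$
Each $F_k$ is a polynomial, being the leading form of $\tr(U^kV^{l_0})$. So
$\bar y$, $\tau$ and some $F_k$ with $k>k_0$ are monomials. By \eqref{eq:deg},
$\tau\bar x^{k_0}-\bar y^{l_0}$ has a root $t_0\ne0$. Necessarily
$\bar x(t_0)\ne0$, so $F_k(t_0)=0$, a contradiction. Hence both weights have norm
$1$, and $k_0X_i^*=l_0Y_i^*$.

\emph{Factorization of the leading form.} Now $\theta\lambda'\mu'$ has leading
form $\Theta=\tau-\nu-1/\nu$. The weights have leading forms $1/(\nu\Theta)$ and
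$\nu/\Theta$. The big runs cut $w$ into blocks of $j\ge0$ short runs. For such a
block, let $B_j$ be $\Theta^{(j+1)/2}$ times the weighted sum over its sets of
non-adjacent runs. Then $B_{j+2}=\tau B_j-B_{j-2}$, with
$$B_{-1}=1,\qquad B_1=\tau-\nu^{\pm1},\qquad B_0=\Theta^{1/2},\qquad
B_2=\tau\Theta^{1/2}.$$
The exponent is $+1$ for a block between two runs of $V$, and $-1$ for a block
between two runs of $U$. Therefore
$$B_{2m}=\Theta^{1/2}S_{m+1}(\tau),\qquad
B_{2m-1}=S_{m+1}(\tau)-\nu^{\pm1}S_m(\tau).$$
The leading form of $\tr w$ is $\bar x^{N_U-k_0c}\bar y^{N_V-l_0c}$ times the
product of the $B_j$ over all blocks.

Write $\nu=f/g$ in lowest terms. The leading form of $\tr(U^{k_0+1}V^{l_0})$ is
$\bar x(\tau-1/\nu)$, so $f\mid\bar x$. Likewise $g\mid\bar y$. Each big run thus
supplies a factor $f$ or $g$, and we give its square root to each of the two
adjacent blocks. The leading form of $\tr w$ becomes a polynomial times the
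product of the following factors:
\begin{itemize}
\item $\Xi^{1/2}S_{m+1}(\tau)$ for each block of size $2m$, where
$\Xi=fg\tau-f^2-g^2$;
\item $A_m=S_{m+1}(\tau)f-S_m(\tau)g$ for each block of size $2m-1$, possibly
with $f$ and $g$ exchanged.
\end{itemize}
The blocks of even size are those between big runs of different symbols. Their
number is even and positive. By \eqref{eq:star}, $\Xi$ is a monomial, and so is
every $S_{m+1}(\tau)$ and every $A_m$ that occurs. By \eqref{eq:deg},
$\deg\Xi\ge\deg\tau$.

\emph{Conclusion.} Suppose that an odd block occurs. The polynomial $A_m$ is not
constant, so $A_m(0)=0$. The recurrence $A_{m+1}=\tau A_m-A_{m-1}$ starts from
$A_{-1}=g$ and $A_0=f$. It shows that $A_m$ and $A_{m-1}$ are coprime and that
$$A_m^2+A_{m-1}^2-\tau A_mA_{m-1}=-\Xi.$$
At $t=0$ this gives $A_{m-1}(0)=0$, a contradiction. So all blocks are even.

Some block is non-empty. By Lemma \ref{lem:cheb} its size is $2$, so $\tau$ is a
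monomial. Hence $\tau$ divides $f^2+g^2$. The two factors $f\pm\sqrt{-1}\,g$ are
coprime and have degree less than $\deg\tau$. So one of them is zero, and
$\nu^2=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A periodic continued fraction is quadratic. Suppose that $\uu$ is not periodic
and that $\CF(\uu)$ is algebraic. Some coding of $\uu$ onto two letters is not
periodic, so we may assume $A=\{a,b\}$. Since $\uu$ has rank two, there are
arbitrarily long pairs: take a uniformly recurrent sequence in the orbit closure
of a factorization into two long words.

Suppose that a long full pair has $d=0$. Then $\Delta_i^*=0$ for all $i$, so
$X_i^*=Y_i^*=0$ by Proposition \ref{prop:zero}. By \eqref{eq:kap} we get
$J(\kappa)\le0$, contrary to \eqref{eq:J}. Hence $d\ne0$ for every long full
pair. By Lemma \ref{lem:pairs} ii), each symbol of every long pair has at least
two run lengths. In particular every long pair is full.

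Fix a long pair. With $\Gamma^*$ as in Lemma \ref{lem:max}, we have
$X^*=\Gamma^*n(U)$, $Y^*=\Gamma^*n(V)$ and $\Delta^*=\Gamma^*d$. So $\Delta_i^*$
takes both signs. Since $\Gamma^*$ is symmetric,
$$\sum_i\bigl(n_i(V)X_i^*-n_i(U)Y_i^*\bigr)=0.$$
The terms with $\Delta_i^*\le0$ vanish, by Proposition \ref{prop:zero} and Lemma
\ref{lem:neg}. In each remaining term, one of $X_i^*$ and $Y_i^*$ is zero and the
other is non-negative. So among the indices with $\Delta_i^*>0$, one has
$X_i^*=0$ and one has $Y_i^*=0$.

By Lemma \ref{lem:pos}, the run lengths of both symbols are $1$ and $2$. Thus
$k_0=l_0=1$, and Lemma \ref{lem:neg} gives two facts about every long pair:
\begin{enumerate}
\item[a)] $\tr U\ne\tr V$, because $\bar x^2=-\bar y^2$ and $p$ is odd;
\item[b)] consecutive runs of length $2$ are separated by an even number of runs
of length $1$.
\end{enumerate}
Cut $\mathbf s$ in the middle of each run of length $2$. By b), the pieces
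between cuts are powers of $UV$ or of $VU$. So $(UV,VU)$ is also a long pair. Its
two words have the same trace, which contradicts a).
\end{proof}

Corollary \ref{coro} follows. The sequences in i) are uniformly recurrent and
have rank two. Those in ii) are uniformly recurrent, and after any coding onto
$\{a,b\}$ they are concatenations of $W_na$ and $W_nb$ for every $n$.

\end{document}
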